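\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\agoth}{\mathfrak{a}}
\newcommand{\ggoth}{\mathfrak{g}}
\newcommand{\kgoth}{\mathfrak{k}}
\newcommand{\ngoth}{\mathfrak{n}}
\newcommand{\sgoth}{\mathfrak{s}}
\newcommand{\ugoth}{\mathfrak{u}}
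\newcommand{\slgoth}{\mathfrak{sl}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diver}{\operatorname{div}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Complete Generators for Divergence-Free Vector Fields]
{Shears and Minimal Sets of Complete Generators for Divergence-Free Vector Fields on Affine Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional affine homogeneous space of a connected linear algebraic group, equipped with an invariant volume form. We prove two sharp forms of the algebraic volume density property of $X$. First, every algebraic vector field of divergence zero is a finite sum of complete ones, so no Lie brackets are needed. Second, for $n\geq 2$ the Lie algebra of such fields is generated by $\max\{2,\dim H^{n-1}(X,\C)\}$ complete fields, and by no smaller number of fields.
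\end{abstract}
\maketitle

\section{Introduction}

The Anders\'en-Lempert theory (\cite{A}, \cite{AL}, \cite{V}) produces volume preserving automorphisms of a Stein manifold with prescribed behaviour on compact sets, provided there are enough complete vector fields of divergence zero. For affine manifolds this requirement takes the following form, which implies the volume density property of \textsc{Varolin} \cite[Proposition 4.1]{KK1}.

\begin{definition}
An affine algebraic manifold $X$ with an algebraic volume form $\omega$ has the algebraic volume density property if the Lie algebra $\cL(X)$ of algebraic vector fields of $\omega$-divergence zero is generated by its complete elements.
\end{definition}

\textsc{Kaliman} and \textsc{Kutzschebauch} proved this property for linear algebraic groups with a left invariant form \cite[Theorem 2]{KK1}. They extended it to homogeneous spaces with an invariant form, first for reductive isotropy groups \cite{KK2} and then for all affine homogeneous spaces \cite{KK3}.

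The definition allows arbitrarily long brackets of arbitrarily many complete fields. We show that on all these spaces one can dispense with the brackets altogether or, alternatively, use the least number of fields that the topology of $X$ permits.

\begin{definition}
A {\em shear} is a field $F\xi$, where $\xi\in\cL(X)$ generates an algebraic action of $\C_+$ or of $\C^*$ and $F$ is a regular function with $\xi(F)=0$.
\end{definition}

Shears are complete and of divergence zero. \textsc{Anders\'en} \cite{A} showed that they span $\cL(\C^n)$. Our first result extends this to all the spaces above.

\begin{theorem}\label{sums}
Let $X$ be an affine homogeneous space of a connected linear algebraic group, with an invariant volume form. Then every element of $\cL(X)$ is a finite sum of shears. If all invertible regular functions on $X$ are constant, then it is a finite sum of locally nilpotent fields.
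\end{theorem}

Finite sets of complete generators of $\cL(X)$ were found by \textsc{Andrist} for $\C^n$, where he used three fields \cite{An1}, and for Danielewski surfaces \cite{An2}. \textsc{DeTurck} \cite{D} treated real spheres. For the algebra of {\em all} vector fields, \textsc{Beldiev} and \textsc{Pogudin} \cite{BP} found two complete generators on $\C^n$, and \textsc{Jiang} and \textsc{Chen} found three on semi-simple groups \cite{JC1} (see also \cite{JC2} for compact homogeneous spaces). In the volume preserving case there is a topological obstruction, because $H^{n-1}(X,\C)$ is a commutative quotient of $\cL(X)$. Our main result says that there is no other.

\begin{theorem}\label{main}
Let $X$ be as in Theorem \ref{sums}, $n=\dim X\geq 2$, and $b=\dim H^{n-1}(X,\C)$. Then the Lie algebra $\cL(X)$ is generated by $\max\{2,b\}$ complete vector fields. It cannot be generated by fewer fields, complete or not.
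\end{theorem}

For a reductive group $b$ is the dimension of the center, and for any other connected group $b\leq 1$. Thus the main theorem of \cite{KK1} takes the following form.

\begin{corollary}
Let $G$ be a connected linear algebraic group of dimension at least two with a left invariant volume form. Then $\cL(G)$ is generated by two complete fields, unless $G$ is reductive with center of dimension $r\geq 3$. In that case the least number of complete generators is $r$.
\end{corollary}

The paper is organized as follows.

In Section 2 we write exact fields as divergences of bivector fields. The idea of looking for $\C[X]$-modules among bivectors, or $(n-2)$-forms, is taken from \cite{KK2}.

In Section 3 we attach a ring of functions to every subalgebra of $\cL(X)$. This yields finite generation of the algebra of exact fields. It also yields a criterion in which fields have to be produced only up to uncontrolled powers of certain functions.

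Section 4 contains the facts about homogeneous spaces that we need. In Section 5 we verify the criterion for subalgebras that contain a Levi subalgebra and replicas of locally nilpotent fields of arbitrarily high degree. As in \cite{AFKKZ} and \cite{KK3}, replicas are used to pass from one bivector to all of them. Theorem \ref{sums} follows in Section 6.

In Section 7 we show that such replicas can be recovered from the homogeneous components of a single complete field. These components are then separated by a semi-simple field, a device that goes back to \textsc{Kuranishi} \cite{Ku}. Section 8 contains the proof of Theorem \ref{main}. The torus $(\C^*)^2$ needs a different argument, which is given in the Appendix.

\section{Preliminaries}

\begin{notation}\label{notation}
Throughout, $X$ is an irreducible affine algebraic manifold of dimension $n$ with an algebraic volume form $\omega$, and all vector fields are algebraic. We put $A=\C[X]$ and $\cL=\cL(X)$, and we denote by $\Lambda$ the $A$-module of bivector fields. For $\beta=\xi\wedge\eta$ and $F\in A$ let
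$$\iota_\beta=\iota_\xi\iota_\eta,\qquad \beta(F)=\xi(F)\eta-\eta(F)\xi,$$
and extend this linearly to $\Lambda$. Define $\delta:\Lambda\to\cL$ by $\iota_{\delta\beta}\omega={\rm d}\,\iota_\beta\omega$. The image $\cE$ of $\delta$ consists of the {\em exact} fields, i.e. of those $\xi$ for which $\iota_\xi\omega$ is exact.
\end{notation}

Cartan's formulas give (cf. \cite[Proposition 3.1]{KK2})
\begin{equation}\label{bracket}
\delta(\xi\wedge\eta)=[\xi,\eta],\qquad \delta(L_\xi\beta)=[\xi,\delta\beta]\qquad(\xi,\eta\in\cL).
\end{equation}
For every function $F$ and every field $\xi$ one has
\begin{equation}\label{leibniz}
\delta(F\beta)=F\delta\beta+\beta(F),\qquad L_{F\xi}\beta=FL_\xi\beta-\xi\wedge\beta(F).
\end{equation}
In particular $[\cL,\cL]\subset\cE$. Algebraic forms compute the cohomology of $X$ \cite{Gr}, so
\begin{equation}\label{flux}
\cL/\cE\simeq H^{n-1}(X,\C).
\end{equation}

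We use the following standard facts. A locally nilpotent field $\xi$ has divergence zero, and its {\em replicas} $F\xi$, $F\in\Ker\xi$, are locally nilpotent. If $\xi(s)=p\neq0$ and $\xi(p)=0$, then $A[1/p]$ is the polynomial ring in $s$ over $(\Ker\xi)[1/p]$. If a connected algebraic group acts on $X$, then functions, fields and bivectors form rational modules. Hence a subspace of any of them is stable under the group if and only if it is stable under its Lie algebra.

\begin{definition}
For a subspace $\agoth\subset\cL$ and $p\in A$, let $I_p(\agoth)$ be the set of $\beta\in\Lambda$ with the following property: for every $F\in A$ one has $\delta(p^NF\beta)\in\agoth$ for all sufficiently large $N$. We write $I(\agoth)=I_1(\agoth)$.
\end{definition}

These sets are $A$-submodules of $\Lambda$, and $\cE\subset\agoth$ if and only if $I(\agoth)=\Lambda$.

\begin{lemma}\label{stable}
If $\nu\in\cL$ and $[\nu,\agoth]\subset\agoth$, then $I_p(\agoth)$ is stable under $L_\nu$.
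\end{lemma}

\begin{proof}
By (\ref{bracket}), the field $\delta(p^NFL_\nu\beta)$ equals
$$[\nu,\delta(p^NF\beta)]-N\delta(p^{N-1}\nu(p)F\beta)-\delta(p^N\nu(F)\beta).$$
For $\beta\in I_p(\agoth)$ and large $N$ all three terms lie in $\agoth$.
\end{proof}

\begin{lemma}\label{product}
Let $e,h,f$ be fields with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$. Let $F_1,F_2\in\Ker e$ and $h(F_i)=k_iF_i$. Then
$$[F_1e,[f,F_2e]]=(k_1+k_2+2)F_1F_2\,e.$$
\end{lemma}

\begin{proof}
We have $[f,F_2e]=f(F_2)e-F_2h$. Furthermore, $e(f(F_2))=k_2F_2$ and $[F_1e,F_2h]=-(k_1+2)F_1F_2e$.
\end{proof}

\begin{lemma}\label{complete}
Let $\theta_1,\ldots,\theta_r$ be fields induced by an action of a torus. Suppose that a complete field $\rho$ and functions $F_1,\ldots,F_r$ are invariant under this torus. Then $\rho+\sum F_j\theta_j$ is complete.
\end{lemma}

\begin{proof}
If $\gamma(t)$ is a trajectory of $\rho$, then $\exp\big(\sum_j\theta_j\int_0^tF_j(\gamma(s))\,{\rm d}s\big)\gamma(t)$ is a trajectory of $\rho+\sum F_j\theta_j$ with the same initial point.
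\end{proof}

\section{Two basic facts about exact fields}

The next lemma rests on a second difference, in the spirit of the differentiators of \cite{BF}.

\begin{lemma}\label{ring}
Let $n\geq3$. There is a finite-dimensional subspace $W\subset\Lambda$ with $AW=\Lambda$ such that for every Lie subalgebra $\agoth\subset\cL$ the space
$$B(\agoth)=\{F\in A:\ \delta(FW)\subset\agoth\}$$
is closed under multiplication.
\end{lemma}

\begin{proof}
For $u\in A$ and $\beta,\gamma\in\Lambda$, formula (\ref{leibniz}) gives
\begin{equation}\label{key}
\delta(u^2\beta)\wedge\delta\gamma-2\,\delta(u\beta)\wedge\delta(u\gamma)+\delta\beta\wedge\delta(u^2\gamma)=-2\,\beta(u)\wedge\gamma(u).
\end{equation}
At a point where ${\rm d}u\ne0$ the vectors $\beta(u)$ fill the hyperplane $\Ker{\rm d}u$. Since $n\geq3$, any two tangent vectors lie in a hyperplane. By Nakayama's lemma there are therefore finitely many bivectors $\alpha_i=\beta_i(u_i)\wedge\gamma_i(u_i)$ that generate the module $\Lambda$. Let $W_0$ be their span.

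Choose a finite-dimensional subspace $D\subset A$ containing $1$ such that $u_i^k\beta_i$ and $u_i^k\gamma_i$ lie in $DW_0$ for all $i$ and $k=0,1,2$. Put $W=D^2W_0$.

Let $F_1,F_2\in B(\agoth)$ and $d_1,d_2\in D$. Apply (\ref{key}) to $u_i$, $F_1d_1\beta_i$ and $F_2d_2\gamma_i$. All six fields on the left lie in $\agoth$, and the right side is $-2F_1F_2d_1d_2\alpha_i$. By (\ref{bracket}) we get $\delta(F_1F_2d_1d_2\alpha_i)\in\agoth$. Thus $F_1F_2\in B(\agoth)$.
\end{proof}

\begin{proposition}\label{fg}
The Lie algebra $\cE$ is finitely generated if $n\geq3$. The same holds for $\C^2$, $\C\times\C^*$ and the quadric $SL_2/\C^*$ with their standard invariant forms.
\end{proposition}

\begin{proof}
Let $n\geq3$, and let $D'\ni1$ be a finite-dimensional space that generates the algebra $A$. If $\agoth$ is generated by $\delta(D'W)$, then $B(\agoth)=A$, i.e. $\agoth=\cE$.

On a surface $\cE$ consists of the Hamiltonian fields. For the natural $SL_2$-actions on the quadric and on $\C^2$ one has $\Ker e=\C[x]$ for a suitable $x$. The highest weight vectors in $\cE$ are the fields $x^ke$, with $k\geq0$ and $k\geq-1$ respectively. By Lemma \ref{product}, $\cE$ is generated by $f$ and the fields $x^ke$ with $k\leq 1$.

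On $\C_x\times\C^*_z$ the Hamiltonians $x^2,z,z^{-1}$ suffice, because
$$\{x^2,x^mz^k\}=2kx^{m+1}z^k,\quad \{xz^{\pm1},z^k\}=kz^{k\pm1},\quad\{x^mz,z^{-1}\}=-mx^{m-1}.$$
\end{proof}

\begin{proposition}\label{criterion}
Let $n\geq3$ and let $\agoth\subset\cL$ be a Lie subalgebra. Suppose that the algebra $A$ is generated by functions $p_1,\ldots,p_s$ that have no common zeros and satisfy $I_{p_i}(\agoth)=\Lambda$. Then $\cE\subset\agoth$.
\end{proposition}

\begin{proof}
Put $B=B(\agoth)$. Since $W$ is finite-dimensional, for each $F\in A$ we have $p_i^NF\in B$ for all large $N$. Fix $N\geq 1$ such that all $p_i^N$ lie in $B$.

As a module over $\C[p_1^N,\ldots,p_s^N]$ the algebra $A$ has finitely many generators $F_j$. Choose $m$ such that all $p_i^mF_j$ lie in $B$. Then $p_i^mA\subset B$ by Lemma \ref{ring}. The Nullstellensatz gives $A=\sum p_i^mA\subset B$. Hence $\cE=\delta(AW)\subset\agoth$.
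\end{proof}

\section{Affine homogeneous spaces}

\begin{notation}\label{hom}
From now on $X=G/H$ is affine, $G$ is a connected linear algebraic group, and $\omega$ is $G$-invariant. An element of $\ggoth=\Lie G$ and the field it induces are denoted by the same letter.

Write $G=M\ltimes U$, where $U$ is the unipotent radical and $M$ is reductive \cite{Mo}. Write $M=SZ$, where $S$ is semi-simple and $Z$ is a central torus. Let $\sgoth$ and $\ugoth$ be the Lie algebras of $S$ and $U$, and let $\T$ be a maximal torus of $M$.

The quotient $T=G/HSU$ is a torus, and we denote its dimension by $r$. The fibers of $X\to T$ are the orbits of $SU$. They have finite fundamental groups, so $\dim H^1(X,\C)=r$. Choose a subtorus $T_1\subset Z$ that maps onto $T$ with finite kernel. Let $\theta_1,\ldots,\theta_r$ be a basis of $\Lie T_1$ consisting of generators of $\C^*$-subgroups.
\end{notation}

By the {\em standard form} on $\C^a_x\times(\C^*)^r_z$ we mean the wedge product of the forms ${\rm d}x_i$ and ${\rm d}z_j/z_j$.

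\begin{proposition}\label{dichotomy}
At least one of the following holds.

{\rm (I)} There is a function $q\in A$, invariant under $U$ and $T_1$, which is a highest weight vector of a nontrivial irreducible $S$-module and a weight vector of $\T$. Its $S$-translates have no common zeros.

{\rm (II)} $X\simeq\C^a\times(\C^*)^r$, and $\omega$ corresponds to a constant multiple of the standard form.
\end{proposition}

\begin{proof}
Suppose first that $S$ acts nontrivially on $A^U$. Take a highest weight vector $q$ of an irreducible $M$-submodule of $A^U$ on which $S$ acts nontrivially. Replacing $q$ by the product of a power of $q$ and a character of $T$, we make it $T_1$-invariant. The $S$-translates of $q$ span a $G$-module, so they have no common zeros. This is (I).

Suppose now that $S$ acts trivially on $A^U$. We claim that $ZU$ is transitive on $X$. Let $\ugoth_0=\ggoth$, and let $\ugoth=\ugoth_1\supset\ugoth_2\supset\ldots$ be the lower central series. The ideal $\ugoth_i$ spans a $G$-invariant subbundle $V_i\subset TX$, say of rank $d_i$. Consider the functions
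$$\Delta=\omega(\xi_1,\ldots,\xi_n),$$
where the first $d_0-d_1$ fields are taken from $\ugoth_0$, the next $d_1-d_2$ from $\ugoth_1$, and so on. If one of the fields taken from $\ugoth_i$ lies in $\ugoth_{i+1}$, then $\Delta=0$, since $d_{i+1}+1$ of its arguments are sections of $V_{i+1}$. As $U$ acts trivially on each $\ugoth_i/\ugoth_{i+1}$, it follows that $\Delta\in A^U$. So every $\Delta$ is $S$-invariant.

Fields $\xi_1,\ldots,\xi_{d_0-d_1}\in\ggoth$ are independent modulo $V_1$ at a point $x$ if and only if some $\Delta$ beginning with these fields is nonzero at $x$. Therefore the kernel $\kgoth_x$ of the map $\ggoth\to(TX/V_1)_x$ satisfies $\kgoth_x=\kgoth_{sx}=\Ad(s)\kgoth_x$ for all $s\in S$. At the base point this kernel is $\Lie(HU)$. Since $ZU$ acts trivially on $\ggoth/\ugoth$, the identity component of $HU$ is normal in $G$. Hence $G/HU$ is affine, with coordinate ring $A^U$. So $S$ acts trivially on $G/HU$, i.e. $S\subset UH$. This proves the claim.

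A homogeneous space of a connected solvable group is isomorphic to $\C^a\times(\C^*)^r$ (\cite{Ro}; see also \cite{Sn}). The form $\omega$ differs from the standard one by an invertible factor $cz^\lambda$. If $a\geq1$, this factor is removed by the substitution $x_1\mapsto cz^\lambda x_1$. If $a=0$, then $G$ acts by translations, because invertible functions are semi-invariants of a connected group. Hence $\lambda=0$, and (II) holds in either case.
\end{proof}

The fibration used in the next proof is due to \textsc{Snow} \cite{Sn}.

\begin{proposition}\label{tau}
There are $M$-invariant fields $\tau_1,\ldots,\tau_b\in\cL$ whose classes form a basis of $\cL/\cE$ and such that

{\rm (i)} either $b=r$ and $\tau_j=\theta_j$ for all $j$,

{\rm (ii)} or $b\leq1$, and $\tau_1$ is locally nilpotent when $b=1$.
\end{proposition}

\begin{proof}
After a conjugation we have $H=L\ltimes H_1$, where $L\subset M$ is reductive and $H_1$ is unipotent \cite{Mo}. Let $H_1\supset H_2\supset\ldots$ be the lower central series. Each map $G/LH_{i+1}\to G/LH_i$ is a torsor under a homogeneous vector bundle. By induction its base is affine, so it has a section. Since $M$ is reductive, this section can be chosen $M$-equivariant. Composing these sections with $G/L\to G/LU=M/L$, we get an $M$-equivariant homotopy equivalence $\pi:X\to M/L$. Its fibers are smooth, affine and contractible.

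Let $m=\dim M/L$. Then $M/L$ retracts onto an orbit $C$ of a maximal compact subgroup of $M$, and $C$ is totally real of dimension $m$. If $m\leq n-2$, then $b=0$.

If $m=n-1$, then $b\leq1$. For $b=1$ a generator of $H^{m}(M/L,\C)$ is represented by an $M$-invariant algebraic form $\omega_0$, which vanishes nowhere. Define $\tau_1$ by $\iota_{\tau_1}\omega=\pi^*\omega_0$. This field has no zeros and is tangent to the fibers of $\pi$, which are affine lines. So it is locally nilpotent on each fiber, and therefore on $X$.

If $m=n$, then $X=M/L$, and $\omega|_C$ is a constant multiple of an invariant real volume form. So $C$ is orientable and $\omega$ is not exact. Poincar\'e duality gives $b=r$. Suppose that $\theta\in\Lie T_1$ is exact, and let $z$ be a character of $T$. Then $z^{-1}{\rm d}z\wedge\iota_\theta\omega=z^{-1}\theta(z)\,\omega$ is exact, so the constant $z^{-1}\theta(z)$ vanishes. Thus $\theta=0$, and (i) holds.
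\end{proof}

\section{Subalgebras containing high replicas}

\begin{notation}\label{list}
In this section alternative (I) of Proposition \ref{dichotomy} holds. Fix the $\slgoth_2$-triple $e,h,f$ of a simple root of $\sgoth$ for which $h(q)\neq0$. Let $\ngoth$ be the sum of $\ugoth$ and the positive root spaces of $\sgoth$. Its elements are locally nilpotent and annihilate $q$.

Choose a basis of $\ngoth$ that consists of weight vectors of $\T$ and contains $e$. For each member $\xi$ of this basis choose a basis $\cB(\xi)$ of $\Ker\xi$ that consists of weight vectors and contains $1$ and $q$. Let $\cC$ be the countable set of the following pairs:
\begin{itemize}
\item $(p,Fe)$, where $p,F\in\cB(e)$ and $h(p)\neq0$;
\item $(q,F\xi)$, where $\xi$ is in the basis of $\ngoth$ and $F\in\cB(\xi)$.
\end{itemize}
Let $K=\C(X)$, and let $V$ be the $K$-span of the fields from $\sgoth+\ugoth$. The fields $\theta_j$ form a basis of a complement to $V$ in the space of rational fields. Since $(e\wedge h)(q)=-h(q)e\neq0$, we have $e\wedge h\neq 0$ and $\dim V\geq2$.
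\end{notation}

\begin{definition}
A Lie subalgebra $\agoth\subset\cL$ is {\em large} if it contains $\sgoth$ and if, for every $(p,\eta)\in\cC$, it contains $p^N\eta$ for infinitely many primes $N$.
\end{definition}

\begin{lemma}\label{spread}
Let $\agoth$ be large, let $I\subset\Lambda$ be a submodule stable under all $L_\nu$ with $\nu\in\agoth$, and let $P=KI\subset K\otimes_A\Lambda$.

{\rm (1)} If $e\wedge h\in P$, then $P$ contains $V\wedge V$.

{\rm (2)} If $v\wedge\theta_j\in P$ for some nonzero $v\in V$, then $P$ contains $V\wedge\theta_j$ and $V\wedge V$.

{\rm (3)} If $P=K\otimes_A\Lambda$ and $\agoth$ spans every tangent space of $X$, then $I=\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $F_1\xi,F_2\xi\in\agoth$ and $F_1\neq 0$. By (\ref{leibniz}),
$$F_2L_{F_1\xi}\beta-F_1L_{F_2\xi}\beta=F_1^2\,\xi\wedge\beta(F_2/F_1).$$
The map $\beta\mapsto\xi\wedge\beta(F)$ is the natural action on bivectors of the endomorphism $\xi\otimes{\rm d}F$. So $P$ is stable under $\xi\otimes{\rm d}(F_2/F_1)$.

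Let $\xi$ be a member of the basis of $\ngoth$ that is nonzero as a field. Taking two different powers of $q$ for $F_1$ and $F_2$, we see that $P$ is stable under $\xi\otimes{\rm d}q$. Taking $F_1=q^N$ and $F_2=q^{N'}F$, we then see that it is stable under $\xi\otimes{\rm d}F$ for all $F\in\cB(\xi)$. Since $\Ker\xi$ has transcendence degree $n-1$, the space $P$ is stable under $\xi\otimes\phi$ for every rational $1$-form $\phi$ with $\phi(\xi)=0$.

The module $I$ is $S$-stable, so the same holds for the $S$-translates of these fields $\xi$. Among them there is a basis $\xi_1,\ldots,\xi_d$ of $V$, which we complete by $\theta_1,\ldots,\theta_r$. In this basis $P$ is stable under the elementary matrices $E_{ik}$ with $i\leq d$ and $k\neq i$. Those with $k\leq d$ generate $\slgoth(V)$, which is irreducible on $V$ and on $V\wedge V$. This gives (1) and the first inclusion in (2). The matrices $E_{i,d+j}$ give the second one.

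In (3), the annihilator of $\Lambda/I$ is a nonzero ideal stable under $\agoth$. At a common zero of its elements all their derivatives would vanish. So this ideal is $A$.
\end{proof}

\begin{lemma}\label{local}
Let $\agoth$ be large, $p\in\cB(e)$ and $h(p)\neq0$.

{\rm (1)} For every $F\in\Ker e$ one has $p^NFe\in\agoth$ for all large $N$.

{\rm (2)} $e\wedge h\in I_p(\agoth)$.
\end{lemma}

\begin{proof}
The eigenvalues of $h$ on $\Ker e$ are nonnegative. By Lemma \ref{product}, the set of weight vectors $F\in\Ker e$ with $Fe\in\agoth$ is closed under multiplication. It contains two powers of $p$ with coprime exponents, and hence all large powers of $p$. For each $F\in\cB(e)$ it also contains some $p^{N}F$. This proves (1).

Put $s=f(p)$. Then $e(s)=h(p)$ is a nonzero multiple of $p$, so $A[1/p]=(\Ker e)[1/p][s]$. For (2) it therefore suffices to show that $\delta(p^NFs^j\,e\wedge h)\in\agoth$ for large $N$, where $F\in\Ker e$ and $j\geq0$ are fixed.

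Let $m$ run over $j+1$ fixed consecutive integers with $p^me\in\agoth$, and put
$$\beta_m=(p^{N+j-m}Fe)\wedge(\ad f)^{j+1}(p^me).$$
For large $N$ both factors lie in $\agoth$, so $\delta\beta_m\in\agoth$. Since $[f,e]=-h$ and $[f,[f,e]]=-2f$, the Leibniz rule gives
$$\beta_m=-(j+1)\,p^{N+j-m}F\,\big(f^j(p^m)\,e\wedge h+jf^{j-1}(p^m)\,e\wedge f\big).$$
Now $p^{i-m}f^i(p^m)$ is a polynomial in $m$ of degree $i$, with coefficients in $A$ and leading coefficient $s^i$. Hence the $j$-th difference of $\beta_m$ with respect to $m$ is $-(j+1)!\,p^NFs^j\,e\wedge h$. This proves (2).
\end{proof}

\begin{proposition}\label{generation}
Let $\agoth$ be large, and suppose that for each $j=1,\ldots,r$ it contains a field $q^{k_j}\theta_j$ with $k_j\geq1$. Then $\cE\subset\agoth$.
\end{proposition}

\begin{proof}
First let $n\geq3$. The algebra $\agoth$ spans $T_xX$ whenever $q(x)\neq0$. It is $S$-stable, so it spans every tangent space.

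Let $p$ be as in Lemma \ref{local}. By Lemma \ref{stable} we may apply Lemma \ref{spread} to $I=I_p(\agoth)$. The space $P$ contains $e\wedge h$, and hence $V\wedge V$. The fields $\theta_j$ commute with $\sgoth$ and annihilate $q$. So for $q_j=q^{k_j}$ formula (\ref{leibniz}) gives
$$L_{q_j\theta_j}(e\wedge h)=h(q_j)\,\theta_j\wedge e,\qquad L_{q_i\theta_i}(h\wedge\theta_j)=-h(q_i)\,\theta_i\wedge\theta_j.$$
By the first equality $P$ contains $V\wedge\theta_j$. By the second it then contains $\theta_i\wedge\theta_j$. Thus $I_p(\agoth)=\Lambda$, and the same holds for all $S$-translates of $p$.

Let $A'$ be the subalgebra generated by the $S$-translates of all such $p$. It contains every nontrivial irreducible submodule of $A$ for the triple $e,h,f$. If $F$ is invariant under this triple, then $qF$ is a highest weight vector of positive weight, so $qF\in A'$. Hence $qA\subset A'$. The translates of $q$ generate the unit ideal, so $A'=A$. Therefore finitely many of our functions generate $A$ and have no common zeros, and Proposition \ref{criterion} applies.

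Now let $n=2$. The group $S$ has no fixed points, since all translates of $q$ would vanish at such a point. It also has no orbits that are affine curves. So a closed orbit of $S$ coincides with $X$. As in the proof of Proposition \ref{tau}, a maximal compact subgroup of $S$ acts transitively on a closed orientable surface with finite fundamental group, i.e. on the sphere. Hence $S$ acts through $PSL_2$, and $X$ is the quadric.

In the notation of Proposition \ref{fg} we have $\cE=\bigoplus_{k\geq0}\cE_k$, where the $\cE_k$ are pairwise non-isomorphic irreducible modules with highest weight vectors $x^ke$. By Lemma \ref{local} (1), $\agoth$ contains $\cE_k$ for all large $k$. Normalize Hamiltonians to have mean zero on the real sphere. The integral of their product is then an $\ad$-invariant bilinear form on $\cE$, for which the $\cE_k$ are nondegenerate and mutually orthogonal. So the sum of those $\cE_j$ that are not contained in $\agoth$ is the orthogonal complement of $\agoth\cap\cE$. It is finite-dimensional and stable under $\agoth\cap\cE$. If it contained some $x^je$, then by Lemma \ref{product} it would contain $x^{j+k}e$ for all large $k$. Hence it is zero.
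\end{proof}

\section{The proof of Theorem \ref{sums}}

Let $\cS$ be the span of all shears, and let $\cN\subset\cS$ be the span of all locally nilpotent fields. Both spaces are stable under volume preserving algebraic automorphisms. Hence they are stable under $\ad\xi$ whenever $\xi\in\cN$ or $\xi\in\ggoth$. In particular, $\cN$ and $\cN+\ggoth$ are Lie algebras.

\begin{lemma}\label{torus}
Let $\sigma_1,\sigma_2\in\cL$ generate commuting $\C^*$-actions. Then $\sigma_1\wedge\sigma_2\in I(\cS)$.
\end{lemma}

\begin{proof}
The algebra $A$ is spanned by functions $F$ with $\sigma_i(F)=k_iF$, where $k_i\in\Z$. For such $F$ the field $\delta(F\sigma_1\wedge\sigma_2)=F\cdot(k_1\sigma_2-k_2\sigma_1)$ is a shear.
\end{proof}

By Proposition \ref{tau}, the space $\cS$ maps onto $\cL/\cE$, and so does $\cN$ when $r=0$. If all invertible functions are constant, then $r=0$. So it remains to show that $\cE\subset\cS$, and that $\cE\subset\cN$ when $r=0$.

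\subsection{Case (I)} The algebra $\cN$ is large. For $r=0$, Proposition \ref{generation} gives $\cE\subset\cN$. For $r\geq1$ we apply Lemma \ref{spread} to $\agoth=\cN+\ggoth$ and $I=I(\cS)$, which is possible by Lemma \ref{stable}. By Lemma \ref{torus}, $I$ contains all $h\wedge\theta_j$ and $\theta_i\wedge\theta_j$. Parts (2) and (3) of Lemma \ref{spread} give $I=\Lambda$.

\subsection{Case (II)} Put $\partial_i=\partial/\partial x_i$ and $\theta_j=z_j\partial/\partial z_j$. Let $\zeta\neq\partial_i$ be one of these fields. Every monomial can be written as $Fx_i^k$ with $F$ independent of $x_i$, and
\begin{equation}\label{monomial}
\delta(Fx_i^k\,\partial_i\wedge\zeta)=[F\partial_i,x_i^k\zeta].
\end{equation}
This field lies in $\cS$, and it lies in $\cN$ if $\zeta=\partial_j$. The bivectors $\theta_i\wedge\theta_j$ are covered by Lemma \ref{torus}. Theorem \ref{sums} is proved. \qed

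\begin{remark}
For a connected reductive group $X=G$ most of this argument can be skipped. Take $\sigma_1$ and $\sigma_2$ from left and right multiplications by $\C^*$-subgroups. The bivectors $\sigma_1\wedge\sigma_2$ generate $\Lambda$. So Lemma \ref{torus} and Proposition \ref{tau} already show that $\cL(G)$ is spanned by shears along $\C^*$-subgroups of $G\times G$.
\end{remark}

\section{Homogeneous components of complete fields}

\begin{notation}
In this section $\T$ is any torus that acts on $X$ and preserves $\omega$. For $\nu\in\cL$ we denote by $\langle\nu\rangle$ the Lie algebra generated by the weight components $\nu_\mu$ of $\nu$.
\end{notation}

\begin{lemma}\label{separate}
If the weights of $\nu$ take distinct values on $\sigma\in\Lie\T$, then $\langle\nu\rangle$ is contained in the Lie algebra generated by $\sigma$ and $\nu$.
\end{lemma}

\begin{proof}
Each $\nu_\mu$ is the image of $\nu$ under a polynomial in $\ad\sigma$.
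\end{proof}

\begin{proposition}\label{adjoin}
Let $\nu^0\in\cL$ be complete, and let $h\in\Lie\T$ belong to $\langle\nu^0\rangle$. Let $\cC$ be a countable set of pairs $(p,\eta)$ of weight vectors, where $\eta$ is a locally nilpotent field, $p\in\Ker\eta$ and $h(p)\neq0$. Then there are fields $\nu^1,\nu^2,\ldots$ such that

{\rm (1)} each $\nu^k$ is the image of $\nu^0$ under a volume preserving algebraic automorphism (so it is complete), and $\nu^k-\nu^0\in\cE$;

{\rm (2)} $\langle\nu^0\rangle\subset\langle\nu^1\rangle\subset\ldots$;

{\rm (3)} for every $(p,\eta)\in\cC$ the algebra $\bigcup_k\langle\nu^k\rangle$ contains $p^N\eta$ for infinitely many primes $N$.
\end{proposition}

\begin{proof}
List the pairs so that each occurs infinitely often. Suppose that $\nu=\nu^{k-1}$ is constructed, and let $(p,\eta)$ be the $k$-th pair. Put $\xi=p^N\eta$ for a prime $N>k$, and let $\lambda$ be the weight of $\xi$. If $N$ is large enough, then $\lambda(h)\neq0$ and no positive multiple of $\lambda$ is a difference of two weights of $\nu$. Set
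$$\nu^k=\exp(\ad\xi)\,\nu=\sum_{\mu}\sum_{i\geq0}\frac1{i!}(\ad\xi)^i\nu_\mu.$$
Since $\xi$ is locally nilpotent, this sum is finite and (1) holds.

The weights $\mu+i\lambda$ of the summands are pairwise distinct. So $\langle\nu^k\rangle$ contains all $\nu_\mu$ and all $[\xi,\nu_\mu]$. It therefore contains $\langle\nu\rangle$ and, by the Jacobi identity, $[\xi,\langle\nu\rangle]$. In particular it contains $[h,\xi]=\lambda(h)\xi$. This gives (2) and (3).
\end{proof}

\section{Main Theorem}

By (\ref{flux}), at least $b$ fields are needed to generate $\cL$. At least two are needed because $\cL$ is infinite-dimensional for $n\geq2$. Conversely, a set of fields generates $\cL$ as soon as it spans $\cL/\cE$ and generates an algebra that contains $\cE$. We now construct such sets.

\subsection{Case (I)}\label{caseI} We use Notation \ref{list}. Let $e_i,f_i\in\sgoth$ be root vectors of the simple roots and of their negatives, normalized so that $\sum e_i$ and $\sum f_i$ belong to a principal $\slgoth_2$-triple. With $\tau_j$ as in Proposition \ref{tau}, put $\tau=\tau_b$ if $b\geq1$ and $\tau=0$ otherwise. Let
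$$\nu^0=\sum_i(e_i+f_i)+\tau+\sum_{j=1}^rq^{k_j}\theta_j,$$
where the $k_j\geq 1$ are chosen so that all summands have distinct weights.

The field $\sum(e_i+f_i)+\tau$ is a sum of two commuting complete fields, and it is $T_1$-invariant. So $\nu^0\in\cL$ is complete by Lemma \ref{complete}. The algebra $\langle\nu^0\rangle$ contains $\sgoth$ and all $q^{k_j}\theta_j$. A field in $\cL$ of nonzero weight is a bracket and hence exact, so $\nu^0\equiv\tau$ modulo $\cE$.

Apply Proposition \ref{adjoin} to the set $\cC$ of Notation \ref{list}. The algebra $\bigcup\langle\nu^k\rangle$ is large, so it contains $\cE$ by Proposition \ref{generation}. By Proposition \ref{fg}, $\cE\subset\langle\nu^k\rangle$ for some $k$. (Recall that for $n=2$ we are dealing with the quadric.)

Choose a generator $\sigma$ of a $\C^*$-subgroup of $\T$ that separates the weights of $\nu^k$. If $b\geq2$, then $\tau_j=\theta_j\in\Lie\T$, and we require also that $\sigma,\tau_2,\ldots,\tau_b$ be independent modulo $\cE$. These conditions exclude only finitely many proper subspaces of $\Lie\T$. By Lemma \ref{separate}, the algebra $\cL$ is generated by $\sigma$ and $\nu^k$, together with $\tau_2,\ldots,\tau_{b-1}$ if $b\geq3$.

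\medskip

In Case (II) we have $X=\C^a\times(\C^*)^r$, and we use the fields $\partial_i$ and $\theta_j=z_j\partial/\partial z_j$.

\subsection{Case (II) with $a\geq2$} Here $b=0$. Let $\T$ be the product of the diagonal torus of $SL_a$ and $(\C^*)^r$. The field
$$\nu^0=\partial_1+\sum_{i=1}^{a-1}(x_i\partial_{i+1}+x_{i+1}\partial_i)+\sum_{j=1}^rx_2^{j+2}\theta_j$$
is complete by Lemma \ref{complete}, and its summands have distinct weights. So $\langle\nu^0\rangle$ contains $\slgoth_a$, all $\partial_i$, and all $x_2\theta_j$.

Apply Proposition \ref{adjoin} with $h=x_1\partial_1-x_2\partial_2$ to the pairs $(x_2,F\partial_1)$, where $F$ runs over the monomials independent of $x_1$. Let $\agoth=\bigcup\langle\nu^k\rangle$. Applying $(\ad\partial_2)^N$ to $x_2^NF\partial_1$ shows that $F\partial_1\in\agoth$. Since $\agoth$ is $SL_a$-stable, it contains all replicas of all $\partial_i$. By (\ref{monomial}), $\partial_i\wedge\partial_j\in I(\agoth)$. Furthermore,
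$$L_{x_2\theta_j}(\partial_2\wedge\partial_1)=\partial_1\wedge\theta_j,\qquad L_{x_2\theta_i}(\partial_2\wedge\theta_j)=-\theta_i\wedge\theta_j.$$
The module $I(\agoth)$ is stable under $\agoth$, and in particular under $SL_a$. Hence $I(\agoth)=\Lambda$. As in Case (I), $\cL=\cE$ is generated by some $\nu^k$ and some $\sigma\in\Lie\T$.

\subsection{Case (II) with $a=1$} Here $r\geq1$, and $\cL/\cE$ is spanned by the class of $\partial=\partial/\partial x$. Put $\zeta=\sum_{j=1}^rx^{3j}\theta_j$.

{\em Claim.} Let $\agoth\subset\cL$ be a subalgebra stable under $\ad\partial$ that contains $\zeta$ and all $z^\lambda\partial$ with $\lambda_r\neq0$. Then $\cE\subset\agoth$.

For $u=\sum u_j(x)\theta_j$ write $u'=[\partial,u]$ and $\lambda\cdot u=\sum\lambda_ju_j$. Then
$$\delta(z^\lambda\partial\wedge u)=[z^\lambda\partial,u]=z^\lambda\big(u'-(\lambda\cdot u)\partial\big).$$
Let $\Psi$ be the space of those $u$ for which this field lies in $\agoth$ whenever $\lambda_r\neq0$. It contains $\zeta$ and is closed under $u\mapsto u'$. Let $u,w\in\Psi$ and $\mu\in\Z^r$, and let $\lambda_r\neq0,\mu_r$. The wedge product of the fields attached to $(\lambda,u)$ and $(\mu-\lambda,w)$ is
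\begin{equation}\label{wedge}
z^\mu\big(u'\wedge w'-(\lambda\cdot u)\,\partial\wedge w'+((\mu-\lambda)\cdot w)\,\partial\wedge u'\big),
\end{equation}
and $\delta$ maps it into $\agoth$. This expression is affine in $\lambda$. Its linear part shows that
$$\delta\big(z^\mu\,\partial\wedge(u_jw'+w_ju')\big)\in\agoth\qquad\text{for all $j$ and $\mu$.}$$
For $u=x^i\theta_j$ and $w=x^k\theta_j$ one has $u_jw'+w_ju'=(i+k)x^{i+k-1}\theta_j$. Hence $x^2\theta_j\in\Psi$ implies $\C[x]\theta_j\subset\Psi$ and $\partial\wedge\theta_j\in I(\agoth)$.

The derivative of $\zeta$ of order $3r-2$ is a nonzero multiple of $x^2\theta_r$, so this applies to $j=r$. Subtracting $x^{3r}\theta_r$ from $\zeta$ and repeating, we see that it applies to every $j$. Now (\ref{wedge}) shows that $\theta_i\wedge\theta_j\in I(\agoth)$. The Claim is proved.

By Proposition \ref{fg}, the Claim remains true if $\lambda$ runs only over a suitable finite set $\Phi\subset\{\lambda_r\neq0\}$. Put $\xi=\sum_{\lambda\in\Phi}z^\lambda\partial$. Let $\sigma$ be a linear combination of the $\theta_j$ with coefficients that are linearly independent over $\mathbb Q$. Let $\agoth$ be generated by the complete fields
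$$\nu_1=\sigma+\partial,\qquad\nu_2=\exp(\ad\xi)\,\zeta.$$
The operator $\ad\nu_1$ is locally finite, with semi-simple part $\ad\sigma$ and nilpotent part $\ad\partial$. So $\agoth$ is stable under both. It contains
$$\frac1{(3r)!}(\ad\partial)^{3r}\nu_2=\exp(\ad\xi)\,\theta_r=\theta_r-\sum_{\lambda\in\Phi}\lambda_rz^\lambda\partial,$$
and hence each $z^\lambda\partial$ with $\lambda\in\Phi$. Therefore it contains $\xi$ and $\zeta=\exp(-\ad\xi)\nu_2$. So $\cE\subset\agoth$. Since $\sigma=\delta(x\,\partial\wedge\sigma)$ is exact, we conclude that $\agoth=\cL$.

\subsection{Case (II) with $a=0$ and $n\geq3$} Here $\theta_1,\ldots,\theta_n$ give a basis of $\cL/\cE$. Let $\Sigma_j$ be the set of fields $z^\lambda\theta_j$ with $\lambda\neq0$ and $\lambda_j=0$, subject to the extra condition $\lambda_2=0$ for $j=1$ and $\lambda_1\neq0$ for $j=2$. Let $\agoth$ be generated by all $\theta_j$ and all $\Sigma_j$.

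If $i<j$ and $j\geq3$, then every $z^\mu\theta_i\wedge\theta_j$ is the wedge product of two of these generators. So $\theta_i\wedge\theta_j\in I(\agoth)$. Furthermore, $L_{z_3\theta_1}(\theta_3\wedge\theta_2)=-z_3\,\theta_1\wedge\theta_2$. Hence $\cE\subset\agoth$.

By Proposition \ref{fg} this remains true when each $\Sigma_j$ is replaced by a suitable finite subset. Let $\eta_j$ be the sum of its elements. The fields
$$\eta_1+\theta_2+\eta_2,\quad\theta_3+\eta_3,\quad\ldots,\quad\theta_n+\eta_n$$
are complete by Lemma \ref{complete}. In each of them the monomial summands have distinct weights. By Lemma \ref{separate}, these $n-1$ fields and a general linear combination of the $\theta_j$ generate $\cL$.

\medskip

The only remaining case is $X=(\C^*)^2$, which is Proposition \ref{twotorus} below. This concludes the proof of Theorem \ref{main}. \qed

\begin{remark}
If $G$ is semi-simple, then the field $\nu^0$ in \ref{caseI} is $\sum(e_i+f_i)$, which generates a $\C^*$-subgroup of $G$. So in this case $\cL$ is generated by the fields of two algebraic $\C^*$-actions. We do not know whether two locally nilpotent fields can generate it.
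\end{remark}

\section{Appendix: The two-dimensional torus}

\begin{notation}
Let $X=(\C^*)^2_{x,y}$ with the standard form, $\theta_1=x\partial/\partial x$ and $\theta_2=y\partial/\partial y$. We write $F'=\theta_1(F)$ and $\{F_1,F_2\}=F_1'\,\theta_2(F_2)-\theta_2(F_1)F_2'$. Put $R=\C[x,x^{-1}]$ and
$$g=1+x+x^{-2},\qquad u=y+y^{-1},\qquad w=y-y^{-1}.$$
\end{notation}

\begin{proposition}\label{twotorus}
The fields $\nu_1=(1+u)\theta_1+\theta_2$ and $\nu_2=g\theta_2$ are complete and generate $\cL$.
\end{proposition}

\begin{proof}
Completeness follows from Lemma \ref{complete}. Modulo $\cE$ the two fields equal $\theta_1+\theta_2$ and $\theta_2$, so they span $\cL/\cE$. Let $\agoth$ be the algebra they generate, and let
$$\cH=\{F\in A:\ \delta(F\,\theta_1\wedge\theta_2)\in\agoth\}.$$
By (\ref{bracket}), this space is stable under $\nu_1$ and $\nu_2$, is closed under the Poisson bracket, and contains $1$ and $g(1+u)$. We have to show that $\cH=A$.

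{\em Step 1. There is a nonzero ideal $I\subset R$ with $Iy+Iy^{-1}\subset\cH$.}
Applying powers of $\nu_2$ to $g(1+u)$, we get $g^iu\in\cH$ for odd $i\geq3$ and $g^jw\in\cH$ for even $j\geq2$. We have
$$\{g^iu,g^jw\}=g^{i+j-1}g'\,(iu^2-jw^2),\qquad u^2-w^2=4.$$
Taking $i=3$ and $i=5$ with the same sum $i+j$, we find that $F_k=g^kg'$ lies in $\cH$ for $k=6$ and $k=8$.

Identify $Ry\oplus Ry^{-1}$ with $R\times R$, and write $\hat F=(F,-F)$ for $F\in R$. On this space $\nu_2$ and $\{F_k,\cdot\}$ act as multiplications by $\hat g$ and $\widehat{F_k'}$. So its intersection with $\cH$ is a module over the algebra $D\subset R\times R$ generated by $1$, $\hat g$, $\widehat{F_6'}$ and $\widehat{F_8'}$.

Since $F_k'=g^{k-1}(k(g')^2+gg'')$, the ring $D[1/\hat g]$ contains $\widehat{g''}$. Hence it contains $\hat s$ and $\hat t$, where
$$s=4g-g''=4+3x,\qquad t=g''-g=3x^{-2}-1.$$
The element $(\hat t+1)(\hat s-4)^2-27$ has the form $(0,c)$ with $c\neq0$. It follows that the total ring of fractions of $D$ is $\C(x)\times\C(x)$. Moreover $R\times R$ is finite over $\C[\hat g]\subset D$, because $x^3+(1-g)x^2+1=0$. So $D$ contains $I_0\times I_0$ for a nonzero ideal $I_0\subset R$. Since $g^2w\in\cH$, we may take $I=g^2I_0$.

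{\em Step 2. $\cH$ contains $(I^2)'$ and $I^2\,\theta_2^2(R\cH)$.}
Let $\phi,\psi\in I$. Then $\{\phi y,\psi y^{-1}\}=-(\phi\psi)'$, which gives the first inclusion. For $F\in\cH$ put
$$\Theta(\phi,\psi)=\{\phi y,\{\psi y^{-1},F\}\}\in\cH.$$
Up to terms of total order at most one in $\phi$ and $\psi$, this function equals $\phi'\psi'\,(\theta_2^2-\theta_2)(F)-\phi\psi''\,\theta_2(F)$. Therefore
$$\Theta(x^2\phi,\psi)-2\,\Theta(x\phi,x\psi)+\Theta(\phi,x^2\psi)=-2x^2\phi\psi\,\theta_2^2(F).$$
Since $\theta_2$ is $R$-linear, this gives the second inclusion.

{\em Step 3. There is a nonzero ideal $J\subset I^2$ with $Jy^k\subset\cH$ for all $k\neq0$.}
For $\phi\in I$ and $k\geq1$, the function $\nu_1^{k-1}(\phi y^{\pm1})\in\cH$ equals $\phi^{(k-1)}y^{\pm k}$ plus terms in $Ry^l$ with $|l|<k$. The derivatives $\phi^{(k-1)}$ of the elements of $I$ generate a nonzero ideal of $R$. This ideal is $R$ as soon as $k$ exceeds the multiplicities of all zeros of $I$. Since also $1\in\cH$, the $R$-module $A/R\cH$ is a finitely generated torsion module. If $I_1$ is its annihilator, then $J=I^2I_1$ has the required property by Step 2.

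{\em Step 4.} Consider the ideal $\mathcal J$ of all $F\in A$ such that $\diver(F\xi)\in\cH$ for every field $\xi$. By Steps 2 and 3 it contains $J^2$. It is stable under $\nu_1$, because
$$\diver(\nu_1(F)\xi)=\nu_1(\diver(F\xi))-\diver(F[\nu_1,\xi]).$$
So its zero set is a union of trajectories of $\nu_1$, and it lies in finitely many curves $x={\rm const}$. But along any trajectory $y=y_0\exp t$ and $\dot x=(1+u)x$, so $x$ is not constant. Hence $\mathcal J=A$. Thus $\cH$ contains all divergences, in particular all nonconstant monomials, and $\cH=A$.
\end{proof}

\begin{thebibliography}{AFKKZ}

\bibitem[A]{A} E.~Anders\'en, {\em Volume-preserving automorphisms of $\C^n$}, Complex Variables Theory Appl. {\bf 14} (1990), 223--235.

\bibitem[AL]{AL} E.~Anders\'en, L.~Lempert, {\em On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. {\bf 110} (1992), 371--388.

\bibitem[An1]{An1} R.~B.~Andrist, {\em Integrable generators of Lie algebras of vector fields on $\C^n$}, Forum Math. {\bf 31} (2019), 943--949.

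\bibitem[An2]{An2} R.~B.~Andrist, {\em On complete generators of certain Lie algebras on Danielewski surfaces}, arXiv:2406.14702.

\bibitem[AFKKZ]{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, M.~Zaidenberg, {\em Flexible varieties and automorphism groups}, Duke Math. J. {\bf 162} (2013), 767--823.

\bibitem[BP]{BP} I.~Beldiev, G.~Pogudin, {\em The Lie algebra of polynomial vector fields on the affine space with constant divergence is $1.5$-generated}, arXiv:2608.13798.

\bibitem[BF]{BF} Y.~Billig, V.~Futorny, {\em Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. {\bf 720} (2016), 199--216.

\bibitem[D]{D} D.~DeTurck, {\em Rotations, shears, and two-generation on spheres}, arXiv:2610.27507.

\bibitem[Gr]{Gr} A.~Grothendieck, {\em On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES {\bf 29} (1966), 95--103.

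\bibitem[JC1]{JC1} Y.~Jiang, X.~Chen, {\em Algebraic vector fields of connected semi-simple matrix groups are 3-generated}, arXiv:2610.41201.

\bibitem[JC2]{JC2} Y.~Jiang, X.~Chen, {\em Algebraic vector fields on compact homogeneous spaces are 2-generated}, arXiv:2611.22265.

\bibitem[KK1]{KK1} S.~Kaliman, F.~Kutzschebauch, {\em Algebraic volume density property of affine algebraic manifolds}, Invent. Math. {\bf 181} (2010), 605--647.

\bibitem[KK2]{KK2} S.~Kaliman, F.~Kutzschebauch, {\em On algebraic volume density property}, Transform. Groups {\bf 21} (2016), 451--478.

\bibitem[KK3]{KK3} S.~Kaliman, F.~Kutzschebauch, {\em Algebraic (volume) density property for affine homogeneous spaces}, Math. Ann. {\bf 367} (2017), 1311--1332.

\bibitem[Ku]{Ku} M.~Kuranishi, {\em On everywhere dense imbedding of free groups in Lie groups}, Nagoya Math. J. {\bf 2} (1951), 63--71.

\bibitem[Mo]{Mo} G.~D.~Mostow, {\em Fully reducible subgroups of algebraic groups}, Amer. J. Math. {\bf 78} (1956), 200--221.

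\bibitem[Ro]{Ro} M.~Rosenlicht, {\em Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. {\bf 61} (1963), 97--120.

\bibitem[Sn]{Sn} D.~Snow, {\em The role of exotic affine spaces in the classification of homogeneous affine varieties}, in: Algebraic transformation groups and algebraic varieties, Encyclopaedia Math. Sci. {\bf 132}, Springer, 2004, 169--175.

\bibitem[V]{V} D.~Varolin, {\em The density property for complex manifolds and geometric structures}, J. Geom. Anal. {\bf 11} (2001), 135--160.

\end{thebibliography}

\end{document}
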